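\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
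\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Alcove walks of arbitrary type]{Alcove walks of arbitrary type, crystal structure and a folding formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Wang matched Haines' maximal-dimensional positively folded alcove walks with LS galleries, and gave them a crystal structure, using reduced words that refine a fixed minimal gallery. We treat all words, reduced or not. The maximal-dimensional walks form a union of highest-weight crystals if the initial alcove is free, and a union of Demazure atoms if it is the base alcove. For every reduced word of every element of the extended affine Weyl group we give a closed formula: the walk and the LS gallery of a crystal element are images of unfolded galleries under one map, which is a maximum of explicit affine maps. The inverse is computed by root operators, without braid moves. We also identify the maximal walks for Levi branching and for tensor products.
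\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group of adjoint type, with Borel pair $T\subset B$, Weyl group $W_0$ and cocharacter lattice $\Lambda$. The group $W=\Lambda\rtimes W_0$ acts on the apartment $\cA=\Lambda\otimes\mathbb R$. For dominant $\mu\in\Lambda$, let $B(\mu)$ be the crystal of highest weight $\mu$ for the dual group, with extremal elements $b_{w\mu}$. Let $W^\mu$ be the set of shortest representatives of $W_0/\Stab_{W_0}(\mu)$. Walks and galleries depend only on the root system, so our combinatorial statements apply to all split reductive groups.

Gaussent and Littelmann \cite{GL05} realized $B(\mu)$ by LS galleries. These are folded copies of a minimal gallery $\ga_\mu$ from $0$ to $\mu$. They carry root operators $\sE_\al,\sF_\al$, and they attach an MV cycle $Z_b$ to each $b\in B(\mu)$. For $y\in W^\mu$, the elements whose gallery leaves the origin in the direction $y\mu$ form the \emph{Demazure atom} $A_y(\mu)$.

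Haines \cite{Hai24} indexed the same cycles by alcove walks. For each $y\in W^\mu$ he takes an arbitrary reduced word $\bs_y$ for the shortest element of $W$ that sends $0$ to $y\mu$. His set $\cM_\mu$ consists of the positively folded walks $\de$ of these types which start at the base alcove $\ba$ and have dimension $\langle\rho,\mu+\wt\de\rangle$. He asked for an explicit bijection with LS galleries.

Wang \cite{Wan26} answered this question when the words $\bs_y$ come from one refinement of $\ga_\mu$. Each walk then has an LS gallery as its skeleton, and the crystal structure can be transported to $\cM_\mu$. Other reduced words are reached through sequences of braid moves. For singular $\mu$, such sequences also enter Wang's formulas for the crystal operators and for the inverse of the skeleton map.

Our first goal is to remove every hypothesis on the word. Let $\bs$ be any word in the simple affine reflections, followed by an element of length zero. Among the positively folded walks $\de$ of type $\bs$ starting at $\ba$, let $\cM(\bs)$ consist of those that maximize $\dim\de-\langle\rho,\wt\de\rangle$. Define $\widetilde\cM(\bs)$ in the same way, allowing any initial alcove at the origin.

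\begin{thmx}\textup{(Theorem~\ref{thm:general} and Corollary~\ref{cor:words})}
Let $\bs$ be any word.
\begin{enumerate}
\item The root operators preserve $\widetilde\cM(\bs)$ and make it a disjoint union of highest-weight crystals.
\item The set $\cM(\bs)$ is canonically a disjoint union of Demazure atoms. This identification preserves $\wt$ and every $\ve_\al$, and it takes $\sE_\al$ to $e_\al$ whenever $\ve_\al\geq2$.
\item If $\bs$ is a reduced word for $x\in W$ and $x(0)=y\mu$ with $y\in W^\mu$, then $\cM(\bs)$ is the single atom $A_y(\mu)$.
\end{enumerate}
In each case, the image in the affine Grassmannian of the cell of a walk labelled by $b$ has closure $\overline{Z_b}$.
\end{thmx}

In particular $\cM_\mu=\bigsqcup_y\cM(\bs_y)$ is identified with $B(\mu)$. Our second goal is a closed formula for this identification. Regard $B(\mu)$ as a subset of $B(\infty)$, whose weight function is $\wt_\infty=\wt-\mu$. Let $*$ be the Kashiwara involution, and put $e_\al^{*\max}b=(e_\al^{\max}(b^*))^*$. For a reduced word $w=s_{\al_l}\cdots s_{\al_1}$ put $e_w^{*\max}=e_{\al_l}^{*\max}\cdots e_{\al_1}^{*\max}$. A \emph{folding} is a map $\cA\to\cA$ that agrees on each closed alcove with an element of the affine Weyl group.

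\begin{thmx}\textup{(Proposition~\ref{prop:ascending}, Theorems~\ref{thm:max} and~\ref{thm:haines})}
For $b\in B(\infty)$ and $\xi\in\cA$, the maximum
\[
\Psi_b(\xi)=\max_{w\in W_0}\bigl(w\xi+\wt_\infty(e_w^{*\max}b)\bigr)
\]
exists in the dominance order, and $\Psi_b$ is a folding.
\begin{enumerate}
\item For every minimal gallery $\ga_\mu$, the LS gallery of $b\in B(\mu)$ is $\Psi_b(\ga_\mu)$.
\item For $b\in A_y(\mu)$, the element $b^\sharp=b_{y\rho^\vee}\otimes b$ lies in $B(\rho^\vee+\mu)$. Put
\[
\Theta_b(\xi)=\Psi_{b^\sharp}(\rho^\vee+y^{-1}\xi)-y\rho^\vee .
\]
Let $\bs$ be any reduced word for any $x\in W$ with $x(0)=y\mu$, and let $\pi_\bs$ be the unfolded walk of type $\bs$ from $\ba$. The walk in $\cM(\bs)$ labelled by $b$ is $\Theta_b(\pi_\bs)$, and the LS gallery of $b$ is $\Theta_b(y\ga_\mu)$.
\end{enumerate}
\end{thmx}

The map $\Theta_b$ does not depend on $x$, $\bs$ or $\ga_\mu$. When $\pi_\bs$ refines $y\ga_\mu$, the gallery $\Theta_b(y\ga_\mu)$ is the skeleton of $\Theta_b(\pi_\bs)$. We thus recover the skeleton bijection and the crystal structure of \cite{Wan26}, also for the auxiliary models $B_\mu^v$ of that paper. The next result recovers $b$ from its walk.

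\begin{thmx}\textup{(Theorem~\ref{thm:string})}
Let $\bs$ be as in Theorem~B, let $\de\in\cM(\bs)$ have label $b$, and let $y=s_{\al_1}\cdots s_{\al_l}$ be reduced. Apply $\sE_{\al_1},\dots,\sE_{\al_l}$ to $\de$ in this order, each as often as possible, and let $a_1,\dots,a_l$ be the exponents. Then
\[
b=f_{\al_1}^{a_1}\cdots f_{\al_l}^{a_l}b_\mu,
\qquad
\de=\sF_{\al_1}^{a_1}\cdots\sF_{\al_l}^{a_l}(y^{-1}\pi_\bs).
\]
\end{thmx}

So for arbitrary and unrelated words $\bs_y$, every crystal operator on $\cM_\mu$ is computed with at most $4|\Phi^+|+1$ powers of root operators (Corollary~\ref{cor:operators}). A single root operator suffices except at the top step of an $\al$-string, where it can fail (Example~\ref{ex:formula}). The restriction to maximal dimension is necessary, since the set of all positively folded walks of Haines' types need not have a $W_0$-invariant character (Example~\ref{ex:sharp}).

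Our last goal concerns other orientations. For dominant $\ka\in\Lambda$, orient the walls away from the alcove $\bc=\ba-\ka$, and write $\dim_\bc$ for the resulting dimension. Let $d(\bs)$ be the value of $\dim\de-\langle\rho,\wt\de\rangle$ on $\cM(\bs)$.

\begin{thmx}\textup{(Theorem~\ref{thm:branching})}
Let $\bs$ be any word, and let $\ka$ and $\ka+\la$ be dominant. A $\bc$-positively folded walk of type $\bs$ from $\ba$ to a vertex of $W_0(\ka+\la)-\ka$ satisfies $\dim_\bc\leq d(\bs)+\langle\rho,\la\rangle$. The walks attaining this bound are exactly the $\de\in\cM(\bs)$ with $\wt\de=\la$ and $\ve_\al(\de)\leq\al(\ka)$ for all simple $\al$.
\end{thmx}

Levi branching is a limiting case (Corollary~\ref{cor:levi}). This extends Wang's description of Haines' parabolic walks to all words and to tensor products.

\medskip
\noindent\textbf{Earlier work.}
The compatibility of root operators with MV cycles is due to Baumann and Gaussent \cite{BG08} for minimal gallery types, and to Baumann, Gaussent and Littelmann \cite{BGL} for tensor products. Our rank-one argument builds on \cite[Section~5.3]{BG08} and \cite[Section~6.2]{Wan26}. The alcove path model of Lenart and Postnikov \cite{LP08} allows any reduced word for a translation, with different words related by Yang--Baxter moves \cite{Len07}. Naito, Nomoto and Sagaki \cite{NNS} compared walks of Haines' types with quantum LS paths for a particular reduced word.

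Iterated piecewise linear formulas relating paths and string data appear in \cite{BBO05}, and tropical formulas for string data in \cite{BZ01}. Lemma~\ref{lem:star} adapts to right multiplication the method by which the vertices of an MV polytope are obtained from the operators $e_\al^{\max}$; see \cite{Kam07,Ehr10}. In type $A$, related convex functions describe the subdivisions of permutohedra studied in \cite{BDK26}. We have not found the formula of Theorem~B in the literature.

\medskip
\noindent\textbf{Outline.}
Section~2 fixes notation. Section~3 treats galleries, their cells and the rank-one lemma. Section~4 proves Theorem~A. Sections~5 and~6 prove Theorems~B and~C, and Section~7 proves Theorem~D.

\section{Background}

\subsection{Groups and the building}
Put $\cO=\C[[t]]$ and $K=G(\cO)$, and write $LH=H(\C((t)))$ for a subgroup $H\subset G$. Let $U$ be the unipotent radical of $B$, let $\Phi\supset\Phi^+$ be the roots and the positive roots, and let $\rho,\rho^\vee$ be the half-sums of the positive roots and coroots. A superscript minus denotes an opposite subgroup. For $\xi,\xi'\in\cA$, we write $\xi\leq\xi'$ if $\xi'-\xi$ is a nonnegative real combination of simple coroots.

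We embed $\cA$ in the Bruhat--Tits building $\cB$ so that $t^\la$ acts as translation by $+\la$. This differs from \cite{Hai24,Wan26} by the map $\xi\mapsto-\xi$, and makes the weight of a walk equal to its endpoint. The root subgroup $u_\be(t^n\cO)$ fixes the half-apartment $\be\leq n$. Hence $B^-(\cO)$ fixes every dominant point. The Iwahori subgroup $I\subset K$ attached to $B$ fixes the base alcove
\[
\ba=\{\xi\mid -1<\be(\xi)<0\text{ for all }\be\in\Phi^+\}.
\]
For $\be\in\Phi^+$, the \emph{positive side} of the wall $H_{\be,n}=\{\be=n\}$ is $\be>n$. The retraction $r:\cB\to\cA$ is given by $r(u\xi)=\xi$ for $u\in LU$ and $\xi\in\cA$.

We identify the affine Grassmannian $\Gr$ with the orbit $LG\cdot0$, and put $\Gr_\mu=K\cdot\mu$ and $S_\la=LU\cdot\la$. A nonempty intersection $S_\la\cap\Gr_\mu$ is pure of dimension $\langle\rho,\la+\mu\rangle$ \cite[Theorem~3.2]{MV07}. We call its irreducible components MV cycles.

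For dominant $\mu$, let $P_\mu$ be the standard parabolic subgroup whose Levi roots are those vanishing on $\mu$, and let $N_\mu$ be its unipotent radical. Then
\begin{equation}\label{eq:stab}
\Stab_K(\mu)=t^\mu N_\mu(\cO)t^{-\mu}\cdot P_\mu^-(\cO).
\end{equation}
Reduction modulo $t$ gives a map $\Gr_\mu\to G/P_\mu^-$, which records the initial direction of the segment from $0$. The preimages of the Schubert cells are the orbits $I\cdot y\mu$, $y\in W^\mu$. The open one is
\begin{equation}\label{eq:open}
U(\cO)\cdot\mu=S_\mu\cap\overline{\Gr_\mu}.
\end{equation}
The stabilizers of points of $\Gr$ in $K$ and in $I$ are connected.

The group $K$ acts on each bounded part of $\cB$ through a finite-dimensional quotient, and topological statements about subsets of $K$ refer to such quotients. A property of a \emph{generic} point of an irreducible set is one that holds on a dense open subset.

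\subsection{Crystals}
We use Kashiwara's tensor product rule. On $b_1\otimes b_2$, the operator $f_\al$ acts on $b_1$ if and only if $\varphi_\al(b_1)>\ve_\al(b_2)$, and $e_\al$ acts on $b_1$ if and only if $\varphi_\al(b_1)\geq\ve_\al(b_2)$. We identify $B(\ka+\mu)$ with the component of $b_\ka\otimes b_\mu$ in $B(\ka)\otimes B(\mu)$. The set $B(\infty)$ is the union of the $B(\ka)$ along the maps $b\mapsto b\otimes b_\mu$.

The following fact underlies the proof of \cite[Theorem~2.2.1]{Kas93}.

\begin{lem}\label{lem:kashiwara}
Let $b\in B(\mu)$ and let $\al$ be simple. Choose $\ka$ with $\al(\ka)=0$ and with $\al'(\ka)$ sufficiently large for all other simple roots $\al'$. Regard $b$ as an element of $B(\ka+\mu)$, and write it as $b_1\otimes b_2\in B(\ka)\otimes B(\mu)$. Then $b_1=e_\al^{*\max}b$ in $B(\infty)$.
\end{lem}

\begin{proof}
The cited theorem gives a strict embedding of $B(\infty)$ in $B(\infty)\otimes B_\al$, where $B_\al$ is the elementary crystal, and the first factor of the image of $b$ is $e_\al^{*\max}b$. Write $b$ as a monomial in the lowering operators, and apply this monomial to the starting element of each tensor product. In both, every $f_{\al'}$ with $\al'\neq\al$ acts on the first factor. In both, $f_\al$ acts on the first factor exactly when its $\varphi_\al$ exceeds the number of times $f_\al$ has acted on the second. Since $\al(\ka)=0$, the functions $\varphi_\al$ of $B(\ka)$ and $B(\infty)$ agree. So the first factors agree at every step.
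\end{proof}

\section{Galleries and alcove walks}

\subsection{Galleries and their cells}
\begin{dfn}
A \emph{gallery} is a sequence $\ga=(\Ga_0,\dots,\Ga_p)$ of facets of $\cB$ such that $\Ga_0=\{0\}$, the last facet is a vertex in $\Gr$, and of any two consecutive facets one is a face of the other. Its \emph{type} is the sequence of the types of its facets.
\end{dfn}

The galleries of a given type form an irreducible projective variety $X$, an iterated bundle of partial flag varieties. The endpoint map $\ev:X\to\Gr$ is $K$-equivariant.

Let $\ga$ lie in $\cA$, and let $\wt\ga\in\Lambda$ be its endpoint. Its load-bearing walls at step $i$ are indexed by
\[
L_i=\{(\be,n)\in\Phi^+\times\mathbb Z\mid \Ga_{i-1}\subset H_{\be,n},\ \be>n\text{ on }\Ga_i\}.
\]
Put $\dim\ga=\sum_i|L_i|$, and call $\dim\ga-\langle\rho,\wt\ga\rangle$ the \emph{excess} of $\ga$. Weight, dimension and excess are additive under concatenation, which we denote by $*$.

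The \emph{cell} $C_\ga=\{\tilde\ga\in X\mid r(\tilde\ga)=\ga\}$ is a locally closed affine space of dimension $\dim\ga$. Its points are the galleries
\begin{equation}\label{eq:cell}
\tilde\Ga_i=u_1\cdots u_i\Ga_i,\qquad
u_i=\prod_{(\be,n)\in L_i}u_\be(c_{i,\be,n}t^n),\qquad c_{i,\be,n}\in\C .
\end{equation}
This is the Bruhat decomposition in the residue of each $\Ga_{i-1}$, applied one step at a time; see \cite{GL05} and \cite[Section~5.2]{BG08}. It does not require the type to be minimal.

An \emph{alcove walk} is a gallery $(0,\Delta_0,\Delta_1',\Delta_1,\dots,\Delta_m',\Delta_m,\la)$ with alcoves $\Delta_i$ and panels $\Delta_i'$. Its type is a word $\bs=(s_1,\dots,s_m;\tau)$, where $s_i$ is the type of $\Delta'_i$, the element $\tau\in W$ has length zero, and $\la$ has the type of $\tau(0)$. Step $i$ is a \emph{fold} if $\Delta_{i-1}=\Delta_i$, and a \emph{crossing} otherwise. For a walk in $\cA$, the step is \emph{positive} if $\Delta_i$ is on the positive side of the wall of $\Delta_i'$. If $\Delta_0=w\ba$, the dimension is $\ell(w)$ plus the number of positive steps. By \eqref{eq:cell}, the cell of a walk contains a walk without folds exactly when the walk is \emph{positively folded}, that is, when all its folds are positive.

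\subsection{Root operators}
Let $\al$ be simple and let $\ga$ be a gallery in $\cA$. A \emph{run} is a maximal sequence of consecutive facets that lie in no wall $H_{\al,n}$. It lies in one strip $n<\al<n+1$, and the facets just before and after it lie in the boundary of the strip. We call the run a \emph{rise} or a \emph{fall} if it leads from the lower wall to the upper one, or from the upper wall to the lower one. It is a \emph{hill} if it starts and ends on the lower wall. It is a \emph{valley} if it starts and ends on the upper wall, from which it is said to \emph{hang}.

Let $H_{\al,m}$ be the lowest $\al$-wall containing a facet of $\ga$, and put $\ve_\al(\ga)=-m$ and $\varphi_\al(\ga)=\al(\wt\ga)-m$. The operators of \cite{GL05} are as follows.
\begin{itemize}
\item If $\ve_\al(\ga)>0$, the first facet in $H_{\al,m}$ is preceded by a fall. The operator $\sE_\al$ reflects this fall in $H_{\al,m+1}$ and translates everything after it by $\al^\vee$.
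\item If $\varphi_\al(\ga)>0$, the last facet in $H_{\al,m}$ is followed by a rise. The operator $\sF_\al$ reflects this rise in $H_{\al,m}$ and translates everything after it by $-\al^\vee$.
\end{itemize}
These partial maps preserve types and are inverse to each other. On concatenations they obey the tensor product rule.

The walls $H_{\al,n}$ contribute to $\dim\ga$ the number of rises and hills. Reflecting a run does not change the contribution of the other walls, because $s_\al$ permutes $\Phi^+\setminus\{\al\}$. Therefore:
\begin{equation}\label{eq:excess}
\text{$\sE_\al$ preserves the excess, and turning a valley into a hill raises it by $1$.}
\end{equation}

\begin{thm}[{\cite[Theorems A--C]{GL05}}]\label{thm:GL}
Let $\ga_\mu$ be a minimal gallery from $0$ to $\mu$ in the sense of \cite{GL05}. The orbit $K\ga_\mu$ is open in the variety of its type and maps isomorphically onto $\Gr_\mu$. A gallery whose cell meets this orbit has excess at most $\langle\rho,\mu\rangle$. Those attaining the bound, the LS galleries, form a crystal isomorphic to $B(\mu)$ under the root operators. If $\ga_b$ corresponds to $b$, then $\ev(C_{\ga_b}\cap K\ga_\mu)$ is dense in an MV cycle $Z_b$, and $b\mapsto Z_b$ is a bijection onto the MV cycles in $\Gr_\mu$.
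\end{thm}

We fix one $\ga_\mu$ to define $Z_b$; Theorem~\ref{thm:general} will show that the choice is immaterial. By the description of the $I$-orbits in Section~2.1, $b\in A_y(\mu)$ if and only if a generic point of $Z_b$ lies in $I\cdot y\mu$. The orbit $U(\cO)\cdot y\mu$ has dimension $\langle\rho,y\mu+\mu\rangle$, so $b_{y\mu}\in A_y(\mu)$.

\subsection{A rank-one lemma}
Let $MN$ be the standard parabolic subgroup whose Levi factor $M$ has roots $\pm\al$. The subset $LM\cdot\cA$ of $\cB$ is the product of a tree $\cT$ with $\ker\al$, and the root subgroups $u_{\pm\al}$ act trivially on the second factor. Each $LN$-orbit in $\cB$ meets this subset exactly once. This defines an $LM$-equivariant map $\cB\to\cT\times\ker\al$ through which $r$ factors. Let $q:\cB\to\cT$ be its first component.

The function $\al\circ r$ descends to a \emph{height} on $\cT$. Put $v_n=q(H_{\al,n})$, and let $\omega$ be the end of $\cT$ defined by $v_n$ as $n\to-\infty$. The height decreases along an edge exactly when one moves toward $\omega$.

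\begin{lem}\label{lem:tree}
Let $\ga$ be a gallery in $\cA$, put $\ve=\ve_\al(\ga)$, and let $\tilde\ga\in C_\ga$ be generic.
\begin{enumerate}
\item The least height on the geodesic from $v_0$ to $q(\ev\tilde\ga)$ is $-\ve$.
\item Let $\ve>0$. For all but finitely many $c\in\C$, the retraction of $u_{-\al}(ct^{\ve-1})\tilde\ga$ is obtained from $\sE_\al\ga$ by turning some valleys, possibly none, into hills. These include all valleys that hang from $H_{\al,-\ve}$ in $\ga$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=-\ve$. The image $q(\tilde\ga)$ is a path in $\cT$ starting at $v_0$, in which each run occupies one edge. Rises and falls traverse their edges, while hills and valleys return to their starting vertex. Every vertex visited has height at least $m$. This proves (1) if $m=0$, so assume $m<0$.

Each vertex of $\cT$ has a unique lower neighbor. Hence $v_m$ is the only vertex of height $m$ that is visited, and the fall reflected by $\sE_\al$ occupies the edge $\mathfrak e=[v_m,v_{m+1}]$. By \eqref{eq:cell}, a rise or hill leaving $v_m$ at step $i$ occupies the edge $u_\al(c't^m)\mathfrak e$, where
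\[
c'=\sum_{j\leq i,\ (\al,m)\in L_j}c_{j,\al,m}.
\]
This linear form involves $c_{i,\al,m}$, so it is generically nonzero. Thus no rise or hill occupies $\mathfrak e$. The path therefore traverses $\mathfrak e$ exactly once, and (1) follows.

Let $g=u_{-\al}(ct^{\ve-1})$. It fixes $v_n$ for $n\geq m+1$, in particular $v_0$. The edges $g^{-1}\mathfrak e$, $c\in\C$, are distinct edges at $v_{m+1}$. Exclude the finitely many $c$ for which the path occupies $g^{-1}\mathfrak e$. The path then occupies no edge of the ray from $v_{m+1}$ to $g^{-1}\omega$.

Heights along $g\,q(\tilde\ga)$ are computed along $q(\tilde\ga)$ by using the end $g^{-1}\omega$ in place of $\omega$. This reverses exactly the edges of the line joining the two ends. Of these, the path occupies only $\mathfrak e$ and possibly $[v_{m-1},v_m]$. The runs on $\mathfrak e$ are the fall above and possibly some valleys. The runs on $[v_{m-1},v_m]$ are the valleys hanging from $H_{\al,m}$. Since $g$ acts trivially on $\ker\al$, this proves (2).
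\end{proof}

\section{Crystal structure for arbitrary types}

Let $X$ be the variety of galleries of some type, and let $J$ be $K$ or $I$. Let $X^\circ\subset X$ be a nonempty, locally closed, $J$-stable subset whose intersection with each cell is open in that cell. Let $d$ be the largest excess of a gallery whose cell meets $X^\circ$. We call such galleries of excess $d$ \emph{maximal}, and write $\cM(X^\circ)$ for their set.

For a $J$-orbit $O\subset\Gr_\mu$, put $B_O=B(\mu)$ if $J=K$, and $B_O=A_y(\mu)$ if $J=I$ and $O=I\cdot y\mu$. Let $\cY_O$ be the set of irreducible components of $X^\circ\cap\ev^{-1}(O)$ of relative dimension $d-\langle\rho,\mu\rangle$ over $O$.

\begin{thm}\label{thm:general}
The fibers of $X^\circ$ over $\Gr_\mu$ have dimension at most $d-\langle\rho,\mu\rangle$. There is a weight-preserving bijection
\[
\cM(X^\circ)\longrightarrow\bigsqcup_O\cY_O\times B_O,\qquad\ga\longmapsto(Y,b),
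\]
determined by $\overline{C_\ga}=\overline{Y\cap\ev^{-1}(Z_b)}$. It has the following properties.
\begin{enumerate}
\item $\ve_\al(\ga)=\ve_\al(b)$ for every simple $\al$.
\item Put $\ve=\ve_\al(\ga)$, and suppose that $\ve\geq1$ if $J=K$ and $\ve\geq2$ if $J=I$. Then $\sE_\al\ga$ is maximal and has label $(Y,e_\al b)$. Moreover, no valley of $\ga$ hangs from $H_{\al,-\ve}$.
\item If $J=K$, the root operators preserve $\cM(X^\circ)$ and the bijection is an isomorphism of crystals.
\end{enumerate}
\end{thm}

\begin{proof}
The variety $X^\circ\cap\ev^{-1}(S_\la)$ is a finite disjoint union of open subsets of cells of weight $\la$. Its dimension is therefore at most $d+\langle\rho,\la\rangle$, and its components of that dimension correspond to the maximal galleries of weight $\la$.

Now decompose the same variety according to the orbits $O$. Since stabilizers are connected, the irreducible components $Y$ of $X^\circ\cap\ev^{-1}(O)$ are the $J$-saturations of the irreducible components of one fiber. For irreducible $Z\subset O$, the sets $Y\cap\ev^{-1}(Z)$ are then the distinct irreducible components of $X^\circ\cap\ev^{-1}(Z)$. Take $Z=Z_b\cap O$ for some $b$ in the nonempty set $B_O$. Since $\dim Z=\langle\rho,\mu+\wt b\rangle$, we obtain the bound on the fibers.

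A component of dimension $d+\langle\rho,\la\rangle$ thus arises exactly when both this bound and the bound $\dim(S_\la\cap O)\leq\langle\rho,\la+\mu\rangle$ are attained. This gives the bijection. In particular $\ev(C_\ga)$ and $\ev(C_{\ga_b})$ both have closure $\overline{Z_b}$. Applying Lemma~\ref{lem:tree}(1) to $\ga$ and to $\ga_b$ proves (1).

In the situation of (2), the group $R=u_{-\al}(\C t^{\ve-1})$ lies in $J$. A generic point of the irreducible set $RC_\ga$ lies in $X^\circ$, and its retraction is described by Lemma~\ref{lem:tree}(2). By \eqref{eq:excess} and the maximality of $d$, no valley is turned into a hill. Hence this retraction is $\sE_\al\ga$, which is maximal, and no valley of $\ga$ hangs from $H_{\al,-\ve}$.

The closure of $RC_\ga$ strictly contains that of $C_\ga$, and $\dim\sE_\al\ga=\dim\ga+1$. So
\[
\overline{RC_\ga}=\overline{C_{\sE_\al\ga}}.
\]
The same argument applies to $\ga_b$ and the open set $K\ga_\mu$, and gives $\overline{RZ_b}=\overline{Z_{e_\al b}}$. Thus $\ev(C_{\sE_\al\ga})$ has closure $\overline{Z_{e_\al b}}$. A generic point of $C_{\sE_\al\ga}$ lies in $RY=Y$. This proves (2).

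For (3) it remains to treat $\sF_\al$. By (1), $\varphi_\al(\ga)=\varphi_\al(b)$. If this number is positive, the gallery $\ga'$ labelled $(Y,f_\al b)$ satisfies $\sE_\al\ga'=\ga$ by (2). Hence $\sF_\al\ga=\ga'$.
\end{proof}

\begin{cor}\label{cor:words}
Theorem~A holds. If $\bs$ is a reduced word for $x$, if $x(0)\in W_0\mu$, and if $x_0$ is the shortest element of $xW_0$, then $d(\bs)=\langle\rho,\mu\rangle+\ell(x)-\ell(x_0)$.
\end{cor}

\begin{proof}
For $\widetilde\cM(\bs)$, take $J=K$ and let $X^\circ$ be the open set of walks in $\cB$ without folds. For $\cM(\bs)$, take $J=I$ and require also that $\Delta_0=\ba$. By \eqref{eq:cell}, this last condition defines a union of cells.

If $\bs$ is reduced, the second set is $I\pi_\bs\cong IxI/I$. It lies over the single orbit $I\cdot x(0)$, which has dimension $\ell(x_0)$. Its fibers are orbits of connected stabilizers, hence irreducible.
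\end{proof}

\section{The folding formula}

\subsection{Generic apartments}
For $b\in B(\mu)$ put
\[
K_b=\{k\in K\mid k\cdot\mu\in\overline{Z_b}\}.
\]
This is a closed irreducible subset of codimension $\langle\rho,\mu-\wt b\rangle$, and $K_bB^-(\cO)=K_b$. In this section we \emph{define} $\Psi_b$ by
\[
\Psi_b(\xi)=r(k\xi)\qquad\text{for generic }k\in K_b ,
\]
and then prove the formula of Theorem~B. On a bounded part of $\cA$ one generic $k$ serves for all $\xi$, so $\Psi_b$ is a folding. It satisfies $\Psi_b(0)=0$ and $\Psi_b(\mu)=\wt b$.

\begin{dfn}
A gallery $(\Ga_i)$ in $\cA$ is \emph{ascending} if, whenever a wall $H_{\be,n}$ with $\be\in\Phi^+$ contains $\Ga_{i-1}$ but not $\Ga_i$, we have $\be>n$ on $\Ga_i$ and $\be\leq n$ on $\Ga_0,\dots,\Ga_{i-1}$.
\end{dfn}

Let $\sigma_\mu$ be the sequence of facets met by the segment $[0,\mu]$. For dominant $\ka$ and $\mu$, the galleries $\sigma_\mu$, $\sigma_\ka*\sigma_\mu$ and $\ga_\mu$ are ascending. So is every alcove walk with first alcove $-\ba$ whose steps are all positive crossings.

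\begin{prop}\label{prop:ascending}
Let $\pi$ be an ascending gallery with dominant weight $\mu$. Then $K\pi$ is open in the variety of its type, and $b\mapsto\Psi_b(\pi)$ is an isomorphism of crystals $B(\mu)\to\cM(K\pi)$. It sends $b_\mu$ to $\pi$, and the cell of $\Psi_b(\pi)$ has the same closure as $K_b\pi$.
\end{prop}

\begin{proof}
Every wall that $\pi$ leaves is load-bearing, so $\dim\pi=\dim X$. In \eqref{eq:cell}, each $u_i$ fixes $\Ga_0,\dots,\Ga_{i-1}$. Hence $C_\pi\subset K\pi$, and this orbit is open. It lies over $\Gr_\mu$ with irreducible fibers, and its part over $\overline{Z_b}$ is $K_b\pi$. Now apply Theorem~\ref{thm:general}. Finally $K_{b_\mu}=K$ and $C_\pi$ is dense, so $\Psi_{b_\mu}(\pi)=\pi$.
\end{proof}

For $\pi=\ga_\mu$, this says that $\Psi_b(\ga_\mu)$ is the LS gallery of $b$.

\begin{lem}\label{lem:tensor}
Let $b=b_1\otimes b_2\in B(\ka+\mu)\subset B(\ka)\otimes B(\mu)$. Then
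\begin{equation}\label{eq:concat}
\Psi_b(\sigma_\ka*\sigma_\mu)=\Psi_{b_1}(\sigma_\ka)*\Psi_{b_2}(\sigma_\mu),
\qquad
K_{b_1}=\overline{K_b\Stab_K(\ka)} .
\end{equation}
Consequently $K_b$ and $\Psi_b$ depend only on the image of $b$ in $B(\infty)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:ascending}, the two sides of the first identity agree for the highest element and commute with the lowering operators. So they are equal. By \eqref{eq:cell}, truncation maps the cell of a concatenation onto the cell of its first part. Hence $K_b\cdot\ka$ has closure $\overline{Z_{b_1}}$, which gives the second identity.

In particular $K_b\subset K_{b_1}$. If $b_2=b_\mu$, these irreducible sets have the same codimension, so they are equal.
\end{proof}

\subsection{The Kashiwara involution}
\begin{lem}\label{lem:star}
For $b\in B(\infty)$ and $w\in W_0$,
\[
K_{e_w^{*\max}b}=\overline{K_b\,\dot w^{-1}B^-(\cO)} .
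\]
Hence $e_w^{*\max}$ does not depend on the reduced word, and $\Psi_b(w^{-1}\xi)=\Psi_{e_w^{*\max}b}(\xi)$ for dominant $\xi$.
\end{lem}

\begin{proof}
First let $w=s_\al$. Choose $\mu$ with $b\in B(\mu)$, and choose $\ka$ as in Lemma~\ref{lem:kashiwara}. That lemma and \eqref{eq:concat} show that $K_b\Stab_K(\ka)$ is dense in $K_{e_\al^{*\max}b}$. For large $\ka$ the group $t^\ka N_\ka(\cO)t^{-\ka}$ fixes $\mu$, so right multiplication by it preserves $K_b$. By \eqref{eq:stab},
\[
K_b\Stab_K(\ka)=K_bP^-_\ka(\cO).
\]
The set $B^-(\cO)\dot s_\al B^-(\cO)$ is open and dense in $P_\ka^-(\cO)$, and $K_bB^-(\cO)=K_b$. This proves the formula for $s_\al$.

The general case follows by induction from
\[
B^-(\cO)\dot vB^-(\cO)\dot s_\al B^-(\cO)=B^-(\cO)\dot v\dot s_\al B^-(\cO)
\qquad(\ell(vs_\al)>\ell(v)).
\]
The last assertions hold because $K_b$ determines $b$, and because $B^-(\cO)$ fixes dominant points.
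\end{proof}

\begin{thm}\label{thm:max}
For $b\in B(\infty)$ and $\xi\in\cA$, the point $\Psi_b(\xi)$ is the greatest element of
\[
\{w\xi+\wt_\infty(e_w^{*\max}b)\mid w\in W_0\}.
\]
\end{thm}

\begin{proof}
Put $m_w=\wt_\infty(e_w^{*\max}b)$. Choose a dominant $\nu\in\Lambda$ so large that, for all $w$, the vector $\nu-w\xi$ is dominant and $e_w^{*\max}b\in B(\nu)$. By Lemma~\ref{lem:star},
\begin{equation}\label{eq:far}
\Psi_b(w^{-1}\nu)=\nu+m_w .
\end{equation}
Parametrize the segment from $\xi$ to $w^{-1}\nu$ by $[0,1]$. The derivative of the folding $\Psi_b$ along it is piecewise a $W_0$-conjugate of the dominant vector $\nu-w\xi$, hence at most $\nu-w\xi$. Integrating and using \eqref{eq:far} gives $\Psi_b(\xi)\geq w\xi+m_w$ for all $w$.

To obtain equality for some $w$, choose $k\in K_b$ such that $r\circ k=\Psi_b$ on $\{\xi\}\cup W_0\nu$. Let $\Delta$ be an alcove with $\xi\in\overline\Delta$. By the Iwasawa decomposition, $k\in LU\,\dot z\,I_\Delta$ for some $z\in W$, where $I_\Delta$ is the Iwahori subgroup of $\Delta$. The Iwahori factorization of $\dot zI_\Delta\dot z^{-1}$ then gives $k=up\dot z$, with $u\in LU$ and with $p\in T(\cO)LU^-$ fixing $z\overline\Delta$. Such a $p$ fixes $z\xi+\eta$ for every dominant $\eta$. If $w$ is the linear part of $z$, it follows that
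\[
r\bigl(k(\xi+w^{-1}\eta)\bigr)=z\xi+\eta\qquad(\eta\text{ dominant}).
\]
Taking $\eta=0$ and $\eta=\nu-w\xi$ gives $\Psi_b(w^{-1}\nu)=\Psi_b(\xi)+\nu-w\xi$. By \eqref{eq:far}, $\Psi_b(\xi)=w\xi+m_w$.
\end{proof}

Since the maximum is attained, it can be computed separately in each simple-coroot coordinate.

\section{Haines' model for arbitrary reduced words}

Fix $x\in W$ and a reduced word $\bs$ for $x$. Write $x(0)=y\mu$ with $\mu$ dominant and $y\in W^\mu$. Put $\pi=\pi_\bs$ and, in this section, $\ka=\rho^\vee$. For $b\in A_y(\mu)$, let $\de_b\in\cM(\bs)$ be the walk labelled by $b$ in Corollary~\ref{cor:words}.

\subsection{The closed formula}
\begin{thm}\label{thm:haines}
Let $b\in A_y(\mu)$. Then $b^\sharp=b_{y\ka}\otimes b$ lies in $B(\ka+\mu)$, and the map $\Theta_b(\xi)=\Psi_{b^\sharp}(\ka+y^{-1}\xi)-y\ka$ satisfies
\[
\Theta_b(\pi)=\de_b,\qquad\Theta_b(y\ga_\mu)=\Psi_b(\ga_\mu).
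\]
\end{thm}

\begin{proof}
\emph{Step 1: a subgroup of $I$.}
Put $n_\be=0$ for positive roots and $n_\be=1$ for negative roots. Then $n_\be-1<\be<n_\be$ on $\ba$, and the root subgroups of $I$ are the $u_\be(t^{n_\be}\cO)$. Since $y\in W^\mu$, it keeps positive every positive root that vanishes on $\mu$. Thus
\begin{equation}\label{eq:ymin}
\be(y\mu)\geq n_\be\qquad(\be\in y\Phi^+).
\end{equation}
For these $\be$ we get $\be>n_\be-1$ on $x\ba$. So the minimal walk $\pi$ crosses the $\be$-walls only in the direction of increasing $\be$, and it stays in the half-space $\be\geq n_\be-1$. It follows that all crossings of $y^{-1}\pi$ are positive, and that $\ka+y^{-1}\pi$ lies in the closed dominant chamber.

It also follows that $u_{-\be}(t^{n_{-\be}}\cO)$ fixes $\pi$ for $\be\in y\Phi^+$. The Iwahori factorization gives
\[
I\pi=I^y\pi,\qquad\text{where } I^y=\prod_{\be\in y\Phi^+}u_\be(t^{n_\be}\cO).
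\]
The set $I_b=\{h\in I^y\mid h\cdot y\mu\in Z_b\}$ is irreducible, and $I_b\cdot y\mu$ is dense in $Z_b$. We have $I_b\pi=I\pi\cap\ev^{-1}(Z_b)$, and $K\ga_\mu\cong\Gr_\mu$. Hence
\begin{equation}\label{eq:generic-h}
r(h\pi)=\de_b,\qquad r(h\,y\ga_\mu)=\Psi_b(\ga_\mu)\qquad\text{for generic }h\in I_b .
\end{equation}

\emph{Step 2: the element $b^\sharp$.}
Put $\sigma=\sigma_\ka*\sigma_\mu$, $\ga=\Psi_b(\sigma_\mu)$ and $\ga^\sharp=(y\sigma_\ka)*\ga$. The group $I^y$ fixes the segment $[-y\ka,0]$. So for $h\in I^y$ the element
\[
k(h)=t^{y\ka}h\,\dot y\,t^{-\ka}
\]
lies in $K$, and $k(h)\sigma$ is $y\sigma_\ka$ followed by $t^{y\ka}h\,y\sigma_\mu$.

The root subgroups of the load-bearing walls of $y\sigma_\ka$ lie in $U(\cO)$ and fix all earlier facets. By \eqref{eq:cell}, the cell $C_{\ga^\sharp}$ therefore consists of the $U(\cO)$-translates of the galleries formed by $y\sigma_\ka$ followed by a point of $t^{y\ka}C_\ga$. A segment is determined by its endpoints, so $I_b\,y\sigma_\mu$ has the same closure as $C_\ga$. We conclude that
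\begin{equation}\label{eq:sharp-cell}
\overline{U(\cO)\,k(I_b)\,\sigma}=\overline{C_{\ga^\sharp}} .
\end{equation}
In particular $C_{\ga^\sharp}$ meets $K\sigma$.

The gallery $y\sigma_\ka$ has excess $\frac12\sum_{\be\in\Phi^+}|\be(y\ka)|=\langle\rho,\ka\rangle$. Hence $\ga^\sharp$ has excess $\langle\rho,\ka+\mu\rangle$, as does $\sigma$. By Proposition~\ref{prop:ascending}, $\ga^\sharp=\Psi_{b'}(\sigma)$ for some $b'\in B(\ka+\mu)$. By \eqref{eq:concat}, the first tensor factor of $b'$ has weight $y\ka$ and the second is $b$. So $b'=b^\sharp$.

\emph{Step 3: comparison of the foldings.}
By \eqref{eq:sharp-cell}, the set $U(\cO)k(I_b)\Stab_K(\ka+\mu)$ is dense in $K_{b^\sharp}$. Since $\ka+\mu$ is regular, its stabilizer is $t^{\ka+\mu}U(\cO)t^{-\ka-\mu}B^-(\cO)$. For $u\in U(\cO)$ we have
\[
k(h)\,t^{\ka+\mu}ut^{-\ka-\mu}=k(hh'),\qquad h'=\dot y\,t^\mu ut^{-\mu}\dot y^{-1}.
\]
The element $h'$ fixes $y\mu$, and it lies in $I^y$ by \eqref{eq:ymin}. Thus $I_bh'=I_b$, and $U(\cO)k(I_b)B^-(\cO)$ is dense in $K_{b^\sharp}$.

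The retraction is $U(\cO)$-invariant, and $B^-(\cO)$ fixes dominant points. For dominant $\xi$ and generic $h\in I_b$, we obtain
\begin{equation}\label{eq:compare}
\Psi_{b^\sharp}(\xi)=r(k(h)\xi)=y\ka+r\bigl(h\,y(\xi-\ka)\bigr).
\end{equation}
Apply this on $\ka+y^{-1}\pi$ and on $\ka+\ga_\mu$, and use \eqref{eq:generic-h}.
\end{proof}

\subsection{The inverse map and the crystal operators}
Fix a reduced word $y=s_{\al_1}\cdots s_{\al_l}$, and put $y_j=s_{\al_{j+1}}\cdots s_{\al_l}$. For $b\in A_y(\mu)$ define
\[
b^{(0)}=b,\quad b^{(j)}=e_{\al_j}^{\max}b^{(j-1)},\qquad
\de^{(0)}=\de_b,\quad\de^{(j)}=\sE_{\al_j}^{\max}\de^{(j-1)} .
\]

\begin{thm}\label{thm:string}
For $1\leq j\leq l$, the numbers $\ve_{\al_j}(\de^{(j-1)})$ and $\ve_{\al_j}(b^{(j-1)})$ are equal; call them $a_j$. We have $b^{(l)}=b_\mu$ and $\de^{(l)}=y^{-1}\pi$. Moreover,
\[
b^\sharp=f_{\al_1}^{a_1+\al_1(y_1\ka)}\cdots f_{\al_l}^{a_l+\al_l(y_l\ka)}\,b_{\ka+\mu}.
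\]
\end{thm}

\begin{proof}
Let $\eta$ consist of the origin followed by a minimal walk from $-\ba$ to the dominant alcove $\ka+y^{-1}\ba$. All its crossings are positive. If $w\in W_0$ and $\de$ is a walk with first alcove $wy^{-1}\ba$, let $[w,\de]$ be the walk that follows $w\eta$ and then continues along $w\ka+\de$ from the first alcove of the latter. It does not stop at the vertex $w\ka$.

By Step~1 above, $\hat\pi=[1,y^{-1}\pi]$ is ascending, of weight $\ka+\mu$. On $y(\eta-\ka)$ we have $\be\leq n_\be$ for all $\be\in y\Phi^+$, so $I^y$ fixes these facets. Hence \eqref{eq:compare} gives $\Psi_{b^\sharp}(\hat\pi)=[y,\de_b]$. We prove by induction on $j$ that
\begin{equation}\label{eq:induction}
\Psi_{b_{y_j\ka}\otimes b^{(j)}}(\hat\pi)=[y_j,\de^{(j)}].
\end{equation}

Assume this for some $j<l$, and put $\al=\al_{j+1}$ and $n=-\al(y_j\ka)=\al(y_{j+1}\ka)>0$. The root $y_j^{-1}\al$ is negative, so $y_j\eta$ leaves each $\al$-wall it meets in the direction of decreasing $\al$. The root $yy_j^{-1}\al=s_{\al_1}\cdots s_{\al_j}\al_{j+1}$ is positive, so the last alcove of $y_j\eta$ lies in the strip $-n-1<\al<-n$. The runs of $[y_j,\de^{(j)}]$ are therefore $n$ falls, followed by the translated runs of $\de^{(j)}$. The first of the latter is prolonged backward to contain the rest of $y_j\eta$. In particular,
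\[
\ve_\al([y_j,\de^{(j)}])=n+\ve_\al(\de^{(j)}).
\]

The prolonged run is a fall or a valley. Suppose that it is a valley, and apply $\sE_\al$ until $\ve_\al=n$. This changes only later parts of the walk. We obtain an element of $\cM(K\hat\pi)$ with a valley hanging from its lowest wall $H_{\al,-n}$, contrary to Theorem~\ref{thm:general}(2). So the run is a fall.

The operator $\sE_\al^{\max}$ reflects exactly the falls that reach a wall lower than all those met before. It therefore applies $s_\al$ to the whole of $y_j\eta$, and
\[
\sE_\al^{\max}[y_j,\de^{(j)}]=[y_{j+1},\de^{(j+1)}].
\]
On the other hand, $\varphi_\al(b_{y_j\ka})=0$ and $\ve_\al(b_{y_j\ka})=n$. The tensor product rule gives
\[
\ve_\al(b_{y_j\ka}\otimes b^{(j)})=n+\ve_\al(b^{(j)}),\qquad
e_\al^{\max}(b_{y_j\ka}\otimes b^{(j)})=b_{y_{j+1}\ka}\otimes b^{(j+1)} .
\]
Proposition~\ref{prop:ascending} now yields $\ve_\al(\de^{(j)})=\ve_\al(b^{(j)})$, as well as \eqref{eq:induction} for $j+1$.

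At the end, $b_\ka\otimes b^{(l)}$ lies in $B(\ka+\mu)$. Since $\ka$ is regular, every lowering operator acts on the first factor of $b_\ka\otimes b_\mu$. So no other element of $B(\ka+\mu)$ has first factor $b_\ka$, and $b^{(l)}=b_\mu$. Then \eqref{eq:induction} gives $\de^{(l)}=y^{-1}\pi$. Reversing the steps gives the formula for $b^\sharp$.
\end{proof}

Since $\sF_\al$ is inverse to $\sE_\al$, Theorem~C follows.

\begin{cor}\label{cor:operators}
For any reduced words $\bs_y$, $y\in W^\mu$, the crystal structure on $\cM_\mu\cong B(\mu)$ is given as follows. Let $\de\in\cM(\bs_y)$.
\begin{enumerate}
\item If $\ve_\al(\de)=0$, then $e_\al\de$ is undefined. If $\ve_\al(\de)\geq2$, then $e_\al\de=\sE_\al\de$.
\item If $\ve_\al(\de)=1$, read the exponents $a_j$ from $\de$ and form the LS gallery
\[
\ga'=\sE_\al\sF_{\al_1}^{a_1}\cdots\sF_{\al_l}^{a_l}\ga_\mu .
\]
Let $y'\mu$ be its initial direction, with $y'=s_{\al'_1}\cdots s_{\al'_m}\in W^\mu$ reduced. Raise $\ga'$ along this word, and let $a'_j$ be the exponents. Then
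\[
e_\al\de=\sF_{\al'_1}^{a'_1}\cdots\sF_{\al'_m}^{a'_m}\bigl((y')^{-1}\pi_{\bs_{y'}}\bigr).
\]
\end{enumerate}
Likewise $f_\al\de=\sF_\al\de$ if $\ve_\al(\de)\geq1$, and otherwise $f_\al\de$ is given by \textup{(2)} with $\sF_\al$ in place of $\sE_\al$.
\end{cor}

\begin{proof}
Part (1) is Theorem~\ref{thm:general} for $J=I$. Part (2) is Theorem~\ref{thm:string} applied to the label $b$ of $\de$ and to $e_\al b$. The statements for $f_\al$ follow by applying the same results to $f_\al b$.
\end{proof}

\subsection{Examples}
Let $G=\mathrm{PGL}_3$. We now write $\al_1,\al_2$ for its simple roots, $\theta=\al_1+\al_2$ and $\xi_i=\al_i(\xi)$. Let $\varpi_1,\varpi_2$ be the fundamental coweights, and let $b_\infty$ be the highest element of $B(\infty)$.

\begin{ex}\label{ex:formula}
For $b'=f_2^mf_1^nb_\infty$ with $m\geq n$, Theorem~\ref{thm:max} reads
\[
\Psi_{b'}(\xi)=\xi-\min(n,\ \xi_1,\ \xi_1+\xi_2)\,\al_1^\vee-\min(m,\ n+\xi_2,\ \xi_1+\xi_2)\,\al_2^\vee .
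\]
Take $\mu=3\varpi_1$, $y=s_2s_1$ and $\bs=\bs_y$. The alcoves of $\rho^\vee+y^{-1}\pi$ lie in the strip $0<\xi_2<1$, and the walls crossed are, in order,
\[
\xi_1=2,\qquad\xi_1+\xi_2=3,\qquad\xi_1=3,\qquad\xi_1+\xi_2=4 .
\]
For $b=f_2f_1^2b_\mu$, the element $b^\sharp$ has $(m,n)=(3,3)$, so $\de_b$ folds at steps $2$ and $3$. For $e_1b=f_2f_1b_\mu$ we get $(m,n)=(3,2)$, so $e_1\de_b$ folds at step $1$ only. Here $\ve_{\al_1}(b)=1$, and the walk $\sE_{\al_1}\de_b$ is different: it starts at $s_1\ba$ and folds at step $2$.
\end{ex}

\begin{ex}\label{ex:sharp}
Take $\mu=2\rho^\vee$. There is a minimal walk from $-\ba$ to $\mu$ that crosses
\[
H_{\theta,1},\quad H_{\al_1,1},\quad H_{\theta,2},\quad H_{\al_2,1},\quad H_{\theta,3}
\]
in this order; call the corresponding roots $\be_1,\dots,\be_5$. Let each $\bs_y$ be a reduced word in $W_0$ followed by the type of this walk. No positive fold is possible in the first part. A positively folded walk is thus given by $y\in W_0$ and a set of folds $j_1<j_2<\cdots$ with $y>ys_{\be_{j_1}}>ys_{\be_{j_1}}s_{\be_{j_2}}>\cdots$ in the Bruhat order. The possibilities are:
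\[
\begin{array}{l|c|c}
\text{sets of folds}&\text{choices of $y$ for each}&\text{orbit of the weight}\\\hline
\varnothing&6&2\rho^\vee\\
\{2\},\ \{4\}&3&3\varpi_2,\ 3\varpi_1\\
\{1\},\ \{5\}&3&\theta^\vee\\
\{2,4\}&2&\theta^\vee\\
\{1,2\},\{1,4\},\{2,3\},\{2,5\},\{3,4\},\{4,5\}&1&\theta^\vee\\
\{3\}&3&0\\
\{2,3,4\}&1&0
\end{array}
\]
Exactly $14$ walks have weight in the six-element orbit $W_0\theta^\vee$. The character of this set is therefore not $W_0$-invariant, and no choice of operators makes it the crystal of a representation.
\end{ex}

\section{Levi branching and tensor products}

Let $\bs$ be any word and put $d=d(\bs)$. Let $X^\circ$ be the variety of walks in $\cB$ of type $\bs$ that start at $\ba$ and have no folds. Fix dominant $\ka,\nu\in\Lambda$, and put $\la=\nu-\ka$ and $\bc=\ba-\ka$.

A step of a walk is \emph{$\bc$-positive} if its wall separates the new alcove from $\bc$, and $\dim_\bc$ counts these steps. Let $r_\bc:\cB\to\cA$ be the retraction centered at $\bc$; its fibers are the orbits of $t^{-\ka}It^\ka$. The nonempty fibers of $r_\bc$ on $X^\circ$ are indexed by the $\bc$-positively folded walks, and they are irreducible of dimension $\dim_\bc$. Indeed, a $\bc$-positive crossing contributes $\C$, a fold contributes $\C^\times$, and any other crossing contributes a point. This is the calculation of \cite[Lemma~5.4]{Hai24}, which proceeds panel by panel and does not use reducedness.

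The geometric input in the following proof is Anderson's description of the MV cycles that govern tensor products \cite{And03}. We derive what is needed.

\begin{thm}\label{thm:branching}
Let $\de'$ be a $\bc$-positively folded walk of type $\bs$ from $\ba$ with $\ka+\wt\de'\in W_0\nu$. Then $\dim_\bc\de'\leq d+\langle\rho,\la\rangle$. The walks for which equality holds are exactly the $\de\in\cM(\bs)$ with $\wt\de=\la$ and $\ve_\al(\de)\leq\al(\ka)$ for all simple $\al$.
\end{thm}

\begin{proof}
Put $Q=t^{-\ka}U(\cO)t^\ka$. By \eqref{eq:open}, $Q\cdot\la=S_\la\cap t^{-\ka}\overline{\Gr_\nu}$.

\emph{Step 1: agreement of the orientations.}
Let $\de\in\cM(\bs)$ have weight $\la$, and suppose that
\begin{equation}\label{eq:contained}
t^\ka\ev(C_\de)\subset\overline{\Gr_\nu},\qquad\text{equivalently}\qquad\ev(C_\de)\subset Q\cdot\la .
\end{equation}
We claim that $n\geq-\be(\ka)$ for every wall $H_{\be,n}$, $\be\in\Phi^+$, that contains a panel of $\de$.

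Otherwise $n<-\be(\ka)\leq\be(\la)$. The walk then ends on the positive side of this wall, so the wall is load-bearing at some step. By \eqref{eq:cell}, $u_\be(t^n)\cdot\la\in Q\cdot\la$. The stabilizer $t^\la U(\cO)t^{-\la}$ of $\la$ in $LU$ is contained in $Q$, because $\nu$ is dominant. Hence $u_\be(t^n)\in Q$, which contradicts $n<-\be(\ka)$.

The claim shows that $\ve_\al(\de)\leq\al(\ka)$ for all simple $\al$. It also shows that $\bc$ lies on the negative side of the wall of every panel of $\de$. So $\de$ is $\bc$-positively folded, with $\dim_\bc\de=\dim\de=d+\langle\rho,\la\rangle$. Finally, all the $u_i$ in \eqref{eq:cell} lie in $Q$, so $r_\bc$ maps every point of $C_\de$ to $\de$.

\emph{Step 2: the bound.}
Let $S\subset X^\circ$ be the fiber of $r_\bc$ over $\de'$. Then $t^\ka\ev(S)\subset\Gr_\nu$. A dense open subset of $S$ maps into an irreducible component $Z$ of $\Gr_\mu\cap t^{-\ka}\Gr_\nu$, for some $\mu$.

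The connected group $t^{-\ka}U^-(\cO)t^\ka\subset K$ preserves $Z$. The closure of the image of $t^\ka Z$ in $G/P_\nu^-$ is thus $U^-$-stable. It contains the unique $U^-$-fixed point, which lies in the open Schubert cell. By \eqref{eq:open}, $Z\cap S_\la$ is dense in $Z$, so $\dim Z\leq\langle\rho,\la+\mu\rangle$. The bound on fibers in Theorem~\ref{thm:general} gives
\[
\dim_\bc\de'=\dim S\leq\dim Z+d-\langle\rho,\mu\rangle\leq d+\langle\rho,\la\rangle .
\]

If equality holds, then $S$ dominates $Z$. A generic point of $S$ therefore lies in a cell $C_\de$ of weight $\la$. Comparing dimensions gives $\de\in\cM(\bs)$ and $\overline S=\overline{C_\de}$. So \eqref{eq:contained} holds, and Step~1 shows that $\de'=\de$ and that $\ve_\al(\de)\leq\al(\ka)$ for all simple $\al$.

\emph{Step 3: the converse.}
Let $\de\in\cM(\bs)$ have weight $\la$ and label $b\in B(\mu)$, with $\ve_\al(b)=\ve_\al(\de)\leq\al(\ka)$ for all simple $\al$. Consider the galleries formed by $k\sigma_\ka$ followed by $kt^\ka k'\sigma_\mu$, with $k,k'\in K$. They form a $K$-stable open subset of the variety of type $\sigma_\ka*\sigma_\mu$. Since the excess is additive, its maximal galleries are the concatenations of an element of $\cM(K\sigma_\ka)$ with an element of $\cM(K\sigma_\mu)$.

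In particular $\ga=\sigma_\ka*\Psi_b(\sigma_\mu)$ is maximal. It has weight $\nu$, and $\ve_\al(\ga)=0$ for all simple $\al$. By Theorem~\ref{thm:general} it is labelled by the highest element of $B(\nu)$, so $\ev(C_\ga)\subset\overline{\Gr_\nu}$. The set $\ev(C_\ga)$ contains a dense subset of $t^\ka Z_b$. Hence $t^\ka\overline{Z_b}\subset\overline{\Gr_\nu}$, which gives \eqref{eq:contained}. Step~1 finishes the proof.
\end{proof}

For the words $\bs_y$, the walks in the theorem correspond to the highest elements $b_\ka\otimes b$ of weight $\nu$ in $B(\ka)\otimes B(\mu)$. They therefore count a tensor product multiplicity.

\begin{cor}\label{cor:levi}
Let $M$ be a standard Levi subgroup and let $\la$ be $M$-dominant. For any reduced words $\bs_y$, Haines' parabolic walks of dimension $\langle\rho,\la+\mu\rangle$ are exactly the walks of weight $\la$ in $\cM_\mu$ that have no panel in a wall $H_{\al,-1}$ with $\al$ a simple root of $M$.
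\end{cor}

\begin{proof}
Take $\ka$ with $\al(\ka)=0$ for the simple roots of $M$ and $\al(\ka)$ large for the other simple roots. Then $\bc$ is the center of Haines' parabolic orientation \cite[Section~5.1]{Hai24}. For the finitely many possible endpoints $\la'$, the condition $\ka+\la'\in W_0(\ka+\la)$ is equivalent to his condition $\la'\in W_M\la$, where $W_M$ is the Weyl group of $M$. The inequalities of Theorem~\ref{thm:branching} become $\ve_\al(\de)=0$ for the simple roots of $M$.
\end{proof}

\begin{thebibliography}{BBO05}

\bibitem[And03]{And03} J.~E. Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. \textbf{116} (2003).

\bibitem[BG08]{BG08} P.~Baumann and S.~Gaussent, \emph{On Mirkovi\'c--Vilonen cycles and crystal combinatorics}, Represent. Theory \textbf{12} (2008).

\bibitem[BGL]{BGL} P.~Baumann, S.~Gaussent and P.~Littelmann, \emph{Bases of tensor products and geometric Satake correspondence}, arXiv:2009.00042.

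\bibitem[BZ01]{BZ01} A.~Berenstein and A.~Zelevinsky, \emph{Tensor product multiplicities, canonical bases and totally positive varieties}, Invent. Math. \textbf{143} (2001).

\bibitem[BBO05]{BBO05} P.~Biane, P.~Bougerol and N.~O'Connell, \emph{Littelmann paths and Brownian paths}, Duke Math. J. \textbf{130} (2005).

\bibitem[BDK26]{BDK26} J.~Boretsky, K.~Dykes and J.~Kamnitzer, \emph{Subdivisions of MV polytopes and permutohedra}, arXiv:2612.09254.

\bibitem[Ehr10]{Ehr10} M.~Ehrig, \emph{MV-polytopes via affine buildings}, Duke Math. J. \textbf{155} (2010).

\bibitem[GL05]{GL05} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. \textbf{127} (2005).

\bibitem[Hai24]{Hai24} T.~J. Haines, \emph{Alcove walk models for parabolic Mirkovi\'c--Vilonen intersections and branching to Levi subgroups}, arXiv:2405.17174.

\bibitem[Kam07]{Kam07} J.~Kamnitzer, \emph{The crystal structure on the set of Mirkovi\'c--Vilonen polytopes}, Adv. Math. \textbf{215} (2007).

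\bibitem[Kas93]{Kas93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. \textbf{71} (1993).

\bibitem[Len07]{Len07} C.~Lenart, \emph{On the combinatorics of crystal graphs, I. Lusztig's involution}, Adv. Math. \textbf{211} (2007).

\bibitem[LP08]{LP08} C.~Lenart and A.~Postnikov, \emph{A combinatorial model for crystals of Kac--Moody algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008).

\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007).

\bibitem[NNS]{NNS} S.~Naito, F.~Nomoto and D.~Sagaki, \emph{Specialization of nonsymmetric Macdonald polynomials at $t=\infty$ and Demazure submodules of level-zero extremal weight modules}, arXiv:1511.07005.

\bibitem[Wan26]{Wan26} W.~Wang, \emph{Alcove walks, crystal structure and a Levi branching rule}, arXiv:2610.41929.

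\end{thebibliography}

\end{document}
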